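\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbf{A}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\br}[1]{\langle#1\rangle}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Cat}{\mathbf{Cat}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\e}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Mod}{\mathbf{Mod}}
\newcommand{\Mult}{\mathbf{Mult}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\OO}{\mathbb{O}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\Pstr}{\P^{\O}_{\mathrm{str}}}
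\newcommand{\Pt}{\P^{\O}_{\mathrm{tight}}}
\newcommand{\Spec}{\mathbf{Sp}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\X}{\mathbf{X}}
\DeclareMathOperator*{\hocolim}{hocolim}

\begin{document}

\title[Multicategories and connective ring spectra]{Permutative
categories, multicategories, and connective ring spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\O$ be a colored operad in categories. We show that the
$K$-theory construction of Elmendorf and Mandell induces an
equivalence from the homotopy theory of $\O$-algebras in permutative
categories to that of connective $\O$-algebra spectra if and only if
the symmetric groups act freely on $\O$. The same holds for their
extension of $K$-theory to multicategories. Bipermutative categories,
even in the classical strict sense, model all connective commutative
ring spectra.
\end{abstract}

\maketitle

\section{Introduction}

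In \cite{RMA}, Elmendorf and Mandell constructed a $K$-theory
multifunctor from the multicategory $\P$ of permutative categories to
symmetric spectra, and in \cite{EM} they extended it to based
multicategories. Their theorems say that multiplicative structure on
the input produces multiplicative structure on the output. Here we ask
for the converse: does every connective ring spectrum, or other
algebra, arise in this way, together with all maps and higher
homotopies? Without multiplications this is the theorem of Thomason
\cite{Th95} and Mandell \cite{Man}. We determine exactly which kinds
of multiplicative structure it extends to.

Let $\O$ be a small multicategory enriched over $\Cat$. We call its
objects \emph{colors}, and we call the objects and morphisms of the
categories $\O(c_1,\dots,c_n;d)$ \emph{operations} and
\emph{$2$-cells}. We say that $\O$ is \emph{$\Sigma$-free} if each
$\Sigma_n$ acts freely on the set of $n$-ary operations. A superscript
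$\O$ denotes the category of $\O$-algebras, that is, of enriched
multifunctors out of $\O$. In the case of symmetric spectra, $\O$ acts
through its nerve, and $\Spec^{\O}_{\ge0}$ consists of the algebras
that are connective in each color.

There are four source categories to consider:
\begin{equation}\label{four}
\Pt\longrightarrow\Pstr\longrightarrow\P^{\O}\longrightarrow\Mod^{\O}.
\end{equation}
The category $\Pstr$ has the same objects as $\P^\O$, but only those
maps whose components are strict maps of permutative categories. Its
full subcategory $\Pt$ consists of the \emph{tight} algebras, those
whose distributivity maps are all invertible. Finally,
$\Mod\subset\Mult_*$ is the full subcategory of based multicategories
that are modules over the multicategory $E$ of \cite[\S5]{EM}. Units
force this restriction, since the functor $\hat J$ of \cite{EM} takes
the unit of $\Mult_*$ to a point; compare \cite[Chapter III.10]{JY}.
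The restriction can be dropped when $\O$ has no $0$-ary operations
(Corollary \ref{based}).

A map in any of these categories is a \emph{stable equivalence} if $K$
takes it to a stable equivalence in each color. An \emph{equivalence
of homotopy theories} is a functor that induces an equivalence of the
$\infty$-categories obtained by inverting the stable equivalences.

\begin{theorem}\label{main}
If $\O$ is $\Sigma$-free, then $K$ is an equivalence of homotopy
theories from each of the four categories in \eqref{four} to
$\Spec^\O_{\ge0}$.
\end{theorem}

This applies to associative rings, to pairs consisting of a ring and a
module, to spectral categories with a fixed set of objects, and to the
$E_n$-monoidal categories of \cite{JY}. It also applies to the
categorical Barratt--Eccles operad $E\Sigma$, where we can use a more
rigid source. Call an $E\Sigma$-algebra in $\P$ \emph{bipermutative}
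if its distributivity map
$(a\otimes c)\oplus(b\otimes c)\to(a\oplus b)\otimes c$ is the
identity. This is the classical requirement of \cite[VI.3]{May}, and
is stronger than the one in \cite{RMA}.

\begin{theorem}\label{biperm}
The functor $K$ is an equivalence of homotopy theories from
bipermutative categories and strict maps to connective $E_\infty$ ring
spectra. In particular, every connective commutative symmetric ring
spectrum is equivalent, as an $E_\infty$ ring spectrum, to the
$K$-theory of a bipermutative category.
\end{theorem}

The hypothesis of Theorem \ref{main} cannot be weakened.

\begin{theorem}\label{necessary}
If $\O$ is not $\Sigma$-free, then some object of $\Spec^\O_{\ge0}$ is
not equivalent to $KM$ for any $M$ in $\Mod^\O$. The conclusion of
Theorem \ref{main} therefore fails for all four categories.
\end{theorem}

We also show that the multifunctors of \cite[Theorems 1.1 and
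1.3]{EM} yield equivalences of $\infty$-operads between $\P$, $\Mod$,
and connective spectra once the stable equivalences are inverted
(Corollary \ref{operads}). On the other hand, a ring category must be
allowed to vary along with its modules, since the analogue of Theorem
\ref{main} over a fixed ring category is false (Example \ref{Z}).

The closest earlier results are these. Johnson and Yau showed that $K$
is an equivalence on the underlying homotopy theory of $\P$
\cite{JYeq}, and pointed out that two of the three steps in their
inverse are not multifunctors. The remaining step, Mandell's functor
from $\Gamma$-categories to permutative categories, is multiplicative
in a non-symmetric or pseudo symmetric sense \cite{Elm,JYinv,Yau}, and
preserves $E_n$-algebras up to a change of operad \cite{Manco}.
Multicategories are known to model connective spectra when the
equivalences are defined by Segal's $\Gamma$-space \cite{FK} or by the
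free permutative category \cite{JYmult}. For the latter equivalences,
\cite{JYalg} compares non-symmetric algebras in multicategories with
those in $\P$. These results do not compare either kind of algebra
with algebras in spectra, and they do not use the $K$-theory of
multicategories defined in \cite{EM}. For spaces, where there is no
additive structure, Fiedorowicz, Stelzer, and Vogt \cite{FSV} proved
that algebras in $\Cat$ over a $\Sigma$-free operad model all algebras
over its nerve. Our Theorem \ref{unstable} is the analogue of their
result in the presence of distributivity. For multiplicative group
completion, see \cite{BDRR,GGN}.

Instead of inverting $K$ by a multifunctor, we resolve each algebra by
free algebras. Section \ref{prelim} fixes conventions and lists the
facts we quote. Section \ref{perm} turns algebras in multicategories
into algebras in permutative categories, and Section \ref{colim}
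builds the resolutions. Section \ref{Kperm} combines the two
constructions to prove Theorem \ref{biperm} and the first three cases
of Theorem \ref{main}. Section \ref{Kmult} proves the last case by
analyzing the representing objects of \cite{EM}, and Section \ref{nec}
proves Theorem \ref{necessary}.

\section{Multilinear Maps and Algebras}\label{prelim}

We use the definitions of \cite{EM}. In particular, $\Mult$ is
bicomplete and closed symmetric monoidal under $\otimes$, and
$\Mult(M,N)$ is the category of multifunctors and $1$-natural
transformations. We regard a category as a multicategory with only
$1$-morphisms. We regard a permutative category as a based
multicategory; by \cite[Theorem 1.1]{EM} this does not change the
categories of multilinear maps. We write $F$ for the free permutative
category functor on $\Mult$, and $BM$ for the nerve of the underlying
category of $M$. A \emph{weak equivalence} is a map that induces a
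weak equivalence on nerves, in each color if there are colors. A
functor with an adjoint is a weak equivalence.

We index the source of a morphism by an arbitrary finite set. An
$n$-linear map $\theta$ then assigns to morphisms
$\phi_i\colon\br{a_{ik}}_{k\in S_i}\to b_i$ a morphism
\[
\theta(\phi_1,\dots,\phi_n)\colon
\br{\theta(a_{1k_1},\dots,a_{nk_n})}_{k\in\prod S_i}
\longrightarrow\theta(b_1,\dots,b_n),
\]
obtained by applying the $\phi_i$ one at a time in any order. This
assignment preserves identities and reindexing, and satisfies
\begin{equation}\label{multilin}
\theta\bigl(\phi_1\circ\br{\psi_{1k}},\dots,\phi_n\circ\br{\psi_{nk}}\bigr)
=\theta(\phi_1,\dots,\phi_n)\circ
\br{\theta(\psi_{1k_1},\dots,\psi_{nk_n})}_k .
\end{equation}
Conversely, any such assignment is an $n$-linear map, since
multifunctoriality and the bilinearity diagrams are the cases of
\eqref{multilin} in which suitable morphisms are identities.

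Recall that $E$ has objects $0$ and $1$, with one morphism
$\br{a_k}\to b$ when $\sum a_k=b$ and none otherwise. In a based
multicategory, let $\e\colon()\to0$ be the $0$-morphism of the
basepoint.

\begin{lemma}\label{Emod}
A based multicategory $M$ is an $E$-module if and only if composition
with $\e$ always gives a bijection
$M(0,a_1,\dots,a_k;b)\to M(a_1,\dots,a_k;b)$.
\end{lemma}

\begin{proof}
In an $E$-module, the morphism $(0,1)\to1$ induces morphisms
$\lambda_a\colon(0,a)\to a$ with $\lambda_a\circ(\e,1)=1$. Hence
$\chi\mapsto\lambda_b\circ(1,\chi)$ is a section of the given map. For
$\psi\colon(0,a_1,\dots,a_k)\to b$, bilinearity identifies
$\psi\circ(\lambda_0,\lambda_{a_1},\dots,\lambda_{a_k})$ with
$\lambda_b\circ(\mu,\psi)$, where $\mu$ and $\lambda_0$ come from the
basepoint. Inserting $\e$ in the second input of $\lambda_0$ and the
first input of each $\lambda_{a_i}$ shows that $\psi$ is in the image
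of the section. Conversely, given the bijections, let
$(0,\dots,0,1)\to1$ act on $a$ by the morphism corresponding to $1_a$.
Each module axiom can be checked after inserting copies of $\e$, where
it becomes a tautology.
\end{proof}

The forgetful functor $\Mod\to\Mult$ has the enriched left adjoint
$N^+=E\wedge(N\amalg*)$. This is strong symmetric monoidal, so the
adjunction lifts to $\O$-algebras. By Lemma \ref{Emod}, $N^+$ is $N$
with a new object $0$ adjoined. A morphism to an object of $N$ is a
morphism of $N$ from the source with the new zeros deleted. There is
one morphism to $0$ from each list of zeros, and none from any other
list.

We need the following facts about $K$ and about spectra. Homotopy
groups and $\Omega^\infty$ are always derived.

\begin{enumerate}
\item[(K1)] $K$ is a simplicially enriched multifunctor from $\Mod$ to
symmetric spectra. The space $KM(n)$ is the diagonal of
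$p\mapsto B\Mult_*((E^p)^{\wedge n},M)$, where $\{0,\dots,p\}$ is the
set of $p$-simplices of $S^1$ and the empty smash product is $E$. The
identification $KM(0)=BM$ respects multilinear maps. See
\cite[\S7]{RMA}, \cite[\S5]{EM}, and \cite[Chapter III.10]{JY}.
\item[(K2)] For a permutative category $\C$, the spectrum $K\C$ is
naturally equivalent to the connective spectrum associated to the
$E_\infty$ space $B\C$, and the canonical map
$\nu\colon B\C\to\Omega^\infty K\C$ is a group completion
\cite{RMA,Seg}.
\item[(K3)] For a small category $\D$, the canonical map
$\Sigma^\infty B\D_+\to KF\D$ is a stable equivalence. This is the
Barratt--Priddy--Quillen theorem \cite{Seg,Th82}.
\item[(K4)] $\Spec^\O$ is a simplicial model category whose weak
equivalences and fibrations are those of the positive stable model
structure in each color. Algebras over $E\Sigma$ are Quillen
equivalent to commutative symmetric ring spectra \cite[Theorems 1.3
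and 1.4]{RMA}.
\end{enumerate}

\section{Frames and Permutative Categories}\label{perm}

From here to the end of Section \ref{Kmult}, $\O$ is $\Sigma$-free. A
multilinear map of multicategories induces one of free permutative
categories by taking products of index sets \cite{Elm,JYalg}. These
products have to be ordered, which prevents $F$ from respecting
permutations. In this section we remove the difficulty by the usual
strictification device of passing to a free algebra of objects.

\begin{definition}
An \emph{additive frame} is an algebra $Z$ in sets over the operations
of $\O$, ignoring the $2$-cells, together with a finite set $|z|$ for
each element $z$ and bijections
\[
|z_1|\amalg\dots\amalg|z_n|\cong|\theta(z_1,\dots,z_n)|
\]
compatible with identities, composition, and permutations in $\O$. We
require that sets of every finite cardinality occur in every color. A
\emph{multiplicative frame} is defined in the same way with products
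in place of disjoint unions.
\end{definition}

\begin{lemma}\label{frames}
There is an additive frame $Z$. There is also a multiplicative frame
$W$ in which each $W(c)$ is a monoid $(W(c),\oplus,0)$, the
cardinality of $|w|$ is additive in $w$, and
$\theta(w_1,\dots,w_n)=0$ whenever some $w_i=0$.
\end{lemma}

\begin{proof}
Let $Z$ be the free algebra on elements $y_{c,m}$ of color $c$, for
all $c$ and all $m\ge0$, and put $|y_{c,m}|=\{1,\dots,m\}$. Each $z$
has an expression $\theta(y_1,\dots,y_r)$ in the generators. By
$\Sigma$-freeness, any two expressions differ by a \emph{unique}
permutation. Choose one and put $|z|=\coprod|y_i|$. The unique
permutations then identify $|z|$ compatibly with the disjoint union
belonging to every other expression. Substitution of expressions gives
the required bijections, and uniqueness gives their compatibility.

Using products instead gives a multiplicative frame. If $|w|$ and
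$|w'|$ have $m$ and $m'$ elements, define $w\oplus w'=y_{c,m+m'}$.
This is associative. Form $W$ by adjoining in each color a new element
$0$, with $|0|=\emptyset$, that is a unit for $\oplus$ and is
absorbing for the operations.
\end{proof}

Fix such frames, a total order on each $|w|$, and in each color an
element $w_*$ with $|w_*|$ a single point. We identify $|w\oplus w'|$
with the ordinal sum of $|w|$ and $|w'|$. When $\O=E\Sigma$ we make a
special choice: $W$ is the semiring $\mathbb N$, with
$|m|=\{1,\dots,m\}$ and the lexicographic bijections.

\begin{construction}\label{L}
Let $\C$ be in $\P^\O$ and let $f\colon N\to\C$ be a map in
$\Mult^\O$. We define an algebra $L(f)$ in $\P^\O$. An object of color
$c$ is a quadruple $(w,a,x,\xi)$, where $w\in W(c)$, where
$a=\br{a_k}_{k\in|w|}$ is a family of objects of $N(c)$, and where
$\xi\colon\br{fa_k}\to x$ is a morphism of $\C(c)$. A morphism
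\[
\br{(w_s,a_s,x_s,\xi_s)}_{s\in S}\longrightarrow(w',a',x',\xi')
\]
consists of a function $\phi\colon\coprod_s|w_s|\to|w'|$, morphisms
$\psi_l\colon\br{a_{sk}}_{\phi(s,k)=l}\to a'_l$ of $N(c)$, and a
morphism $g\colon\br{x_s}\to x'$ of $\C(c)$, such that
\begin{equation}\label{comma}
g\circ\br{\xi_s}=\xi'\circ\br{f\psi_l}.
\end{equation}
With composition in each coordinate, this is the multicategory of a
permutative category. The sum is
$(w\oplus w',aa',x\oplus x',\xi\oplus\xi')$, where $aa'$ is the
concatenation, and the zero is $(0,\emptyset,0,\e)$. The symmetry is
the block transposition together with the symmetry of $\C(c)$.

An operation $\theta$ takes objects $(w_i,a_i,x_i,\xi_i)$, for
$1\le i\le n$, to
\[
\bigl(\theta(w_1,\dots,w_n),\
\br{\theta(a_{1k_1},\dots,a_{nk_n})}_{k\in\prod|w_i|},\
\theta(x_1,\dots,x_n),\ \theta(\xi_1,\dots,\xi_n)\bigr).
\]
Given morphisms $(\phi_i,\psi_i,g_i)$ with sources indexed by $S_i$,
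we use the function
\[
\coprod_{s\in\prod S_i}\ \prod_i|w_{is_i}|
=\prod_i\coprod_{s_i\in S_i}|w_{is_i}|
\xrightarrow{\ \prod\phi_i\ }\prod_i|w_i'|.
\]
Its fibers are products of fibers of the $\phi_i$, so we can take
$\psi_l=\theta(\psi_{1l_1},\dots,\psi_{nl_n})$ and
$g=\theta(g_1,\dots,g_n)$. Equation \eqref{multilin} in $\C$ gives
\eqref{comma}, and \eqref{multilin} in $N$ and $\C$ gives
\eqref{multilin} in $L(f)$. The resulting multilinear map is based,
because $0$ is absorbing in $W$ and $\theta$ is based on $\C$.

A $2$-cell $\theta\to\theta'$ acts by the bijection
$|\theta\br{w_i}|\cong\prod|w_i|\cong|\theta'\br{w_i}|$ together with
its components in $N$ and $\C$. Here \eqref{comma} is naturality of
the $2$-cell in $\C$. The axioms for an algebra hold in each
coordinate: on index sets by the definition of a frame, and otherwise
because $N$ and $\C$ are algebras.
\end{construction}

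The construction is functorial in commutative squares whose map on
$\C$ lies in $\P^\O$. We write $LN$ for $L(N\to*)$, and we have strict
maps of algebras
\[
\C\xleftarrow{\ p\ }L(f)\xrightarrow{\ q\ }LN.
\]
Forgetting $w$ gives a strict map $LN(c)\to FN(c)$ that is an
equivalence of categories. The objects with $|w|$ a point span a full
subalgebra $L_1N$ of $LN$ in $\Mult^\O$. Forgetting $w$ gives a map of
algebras $L_1N\to N$ that is an equivalence of multicategories in each
color.

\begin{lemma}\label{Lprops}
If $\C$ is tight or bipermutative, then so is $L(f)$. The map $q$ is a
weak equivalence, and so is $p$ when $f$ is the identity of $\C$.
\end{lemma}

\begin{proof}
In a distributivity map of $L(f)$, the function $\phi$ is the
bijection distributing a product over a disjoint union, the $\psi_l$
are identities, and $g$ is the corresponding distributivity map of
$\C$. So it is invertible when $g$ is. For the lexicographic frame and
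the first variable of $\otimes$, the function $\phi$ is the identity.
If $g$ is also the identity, then the source and target agree by
\eqref{comma}, and the map is the identity.

In each color, $q$ has the left adjoint
$(w,a)\mapsto(w,a,\bigoplus fa_k,\id)$. When $f$ is the identity, $p$
has the right adjoint $x\mapsto(w_*,\br x,x,1_x)$.
\end{proof}

\section{Colimits and Resolutions}\label{colim}

This section constructs resolutions by free algebras. The homotopy
colimits involved are Grothendieck constructions, and they inherit an
action of $\O$ from coproducts in the indexing category. Applying $F$
to the following construction gives Thomason's homotopy colimit of
permutative categories \cite{Th82}; compare also the wreath product of
\cite{Elm}.

\begin{construction}\label{groth}
Let $I$ be a small category and $A\colon I\to\Mult$ a functor. The
multicategory $\int_IA$ has objects $(i,a)$, with $a$ an object of
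$A(i)$. A morphism $\br{(i_k,a_k)}\to(j,b)$ consists of maps
$u_k\colon i_k\to j$ and a morphism $\psi\colon\br{u_{k*}a_k}\to b$ of
$A(j)$. To compose, we compose in $I$, push all the morphisms forward
to $A(j)$, and compose there.
\end{construction}

A multifunctor $\int_IA\to M$ is the same thing as a family of
multifunctors $g_i\colon A(i)\to M$ with transformations
$g_u\colon g_i\to g_ju_*$ that are functorial in $u\colon i\to j$. It
takes $(\br{u_k},\psi)$ to $g_j\psi\circ\br{g_{u_k}}$. In particular,
a cocone on $A$ induces a map out of $\int_IA$, and
$\int_IN\cong I\otimes N$ for a constant diagram $N$.

For a $2$-functor $\Phi\colon\Mult\to\Cat$, applying $\Phi$ to the
universal such family gives a functor
\[
s_\Phi\colon\textstyle\int_I\Phi A\longrightarrow\Phi\bigl(\int_IA\bigr),
\]
natural in $\Phi$. Here, as for every diagram of categories, the
source is the ordinary Grothendieck construction. Thomason's theorem
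\cite[1.2]{Th79} gives a natural weak equivalence
$\hocolim_IB\D_i\to B\int_I\D_i$ for such diagrams, compatible with the
maps induced by any cocone.

\begin{lemma}\label{coprod}
Suppose $I$ has finite coproducts.
\begin{enumerate}
\item For a finite set $\Pi$, the functor
$s\colon\int_I(FA)^\Pi\to(F\int_IA)^\Pi$ has a left adjoint.
\item If $A$ is a diagram of permutative categories and strict maps,
the inclusion of the underlying category of $\int_IA$ in $F\int_IA$
has a left adjoint.
\end{enumerate}
\end{lemma}

\begin{proof}
Given a finite family of lists of objects $(i_k,a_k)$, let $i$ be the
coproduct of all the $i_k$, with coprojections $\iota_k$. A family of
maps $i_k\to j$ is the same as a map $i\to j$. So the left adjoint in
(1) gives $i$ together with the lists of the $\iota_{k*}a_k$, and the
left adjoint in (2) gives $(i,\bigoplus\iota_{k*}a_k)$.
\end{proof}

\begin{construction}\label{H}
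Let $\X$ be a category with a set of objects, called
\emph{generators}, whose finite coproducts exist and have been chosen.
Let $A\colon\X\to\Mult^\O$ be a functor. We construct a functor
$H\colon\X\to\Mult^\O$ and a natural map $H\to A$.

For $X$ in $\X$ and a color $c$, an object $i$ of $I_c(X)$ consists of
an element $z\in Z(c)$ and a family of maps $G_t\to X$ from
generators, indexed by $t\in|z|$. Put $P_i=\coprod_tG_t$. The
morphisms $i\to j$ are all the maps $P_i\to P_j$ over $X$. This is a
small category with finite coproducts. Define
\[
HX(c)=\int_{i\in I_c(X)}AP_i(c).
\]

For an operation $\theta$, let $\theta\br{i_s}$ consist of the element
$\theta(z_1,\dots,z_n)$ and the union of the given families. The
coprojections $\iota_s$ exhibit $P_{\theta\br{i_s}}$ as the coproduct
of the $P_{i_s}$. On objects we define
\[
\theta\bigl((i_1,a_1),\dots,(i_n,a_n)\bigr)
=\bigl(\theta\br{i_s},\ \theta(\iota_{1*}a_1,\dots,\iota_{n*}a_n)\bigr).
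\]
To morphisms $(\br{u_{sk}}_{k\in S_s},\psi_s)$ we assign the maps
$u_k=\coprod_su_{sk_s}$, for $k\in\prod S_s$, and the morphism
$\theta(\iota_{1*}\psi_1,\dots,\iota_{n*}\psi_n)$. We have
$u_k\iota_s=\iota_su_{sk_s}$, and $u_{k*}$ is a map of algebras. These
two facts show that the morphism has the correct source, and they
reduce \eqref{multilin} to the same equation in a single algebra
$AP_j$.

A $2$-cell $\theta\to\theta'$ acts by the canonical isomorphism
between the two coproducts, together with its component in
$AP_{\theta'\br{i_s}}$. The algebra axioms hold for the objects of
$I_c(X)$ because $Z$ is a frame, for the maps of $I_c(X)$ by the
universal property of coproducts, and for the remaining data because
each $AP_j$ is an algebra. The cocones $AP_i\to AX$ give a natural map
of algebras $HX\to AX$.
\end{construction}

\begin{lemma}\label{density}
For each generator $G$, the map
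$\hocolim_{I_c(X)}\X(G,P_i)\to\X(G,X)$ is a weak equivalence, the sets
being regarded as discrete spaces.
\end{lemma}

\begin{proof}
The fiber over $g$ is the nerve of the category of factorizations
$G\to P_i\to X$ of $g$. This category has an initial object, with
$P_i\cong G$.
\end{proof}

\section{The $K$-theory of Algebras in Permutative Categories}
\label{Kperm}

In this section $\A$ is $\Pstr$, or $\Pt$, or the category of
bipermutative categories and strict maps. We first identify the
$\infty$-category $\cA$ obtained from $\A$ by inverting only the weak
equivalences. We then show that $K$ is a localization of $\cA$.

An object of $\A$ is a family of categories equipped with functors
between finite products and natural transformations between their
composites, subject to equations. The morphisms preserve all of this
structure. Hence $\A$ is the category of algebras in $\Cat$ over a
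multi-sorted $\Cat$-enriched Lawvere theory $\TT$. For a finite
colored set $Y$, the free algebra $T(Y)$ is given by
$T(Y)(c)=\TT(Y,c)$.

Let $\A_\Delta$ be the category of algebras in simplicial sets over
the simplicial theory $B\TT$. Its free algebra on $Y$ is $BT(Y)$. The
nerve and its left adjoint $\tau$ both preserve finite products, and
$\tau B=\id$, so they lift to an adjunction
$\tau\colon\A_\Delta\rightleftarrows\A:B$.

By \cite[7.1]{Rezk}, $\A_\Delta$ is a simplicial model category whose
weak equivalences and fibrations are those of the underlying
simplicial sets. Let $\cA_\Delta$ be its $\infty$-category and $V$ the
forgetful functor to families of spaces. Filtered colimits and
geometric realizations in $\A_\Delta$ are computed on underlying
simplicial sets, where they preserve weak equivalences. So $V$ is a
conservative right adjoint that preserves sifted colimits. It follows
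from \cite[4.7.3.18]{HA} and \cite[\S5.5.8]{HTT} that the $BT(Y)$ are
compact projective generators. In other words, $\cA_\Delta$ is
presentable, and is obtained from the full subcategory they span by
freely adjoining sifted colimits.

\begin{theorem}\label{unstable}
The nerve induces an equivalence $\cA\to\cA_\Delta$. Its inverse is
induced by a functor $R\colon\A_\Delta\to\A$ with a natural weak
equivalence $RB\to\id$.
\end{theorem}

\begin{proof}
Apply Construction \ref{H} with $\X=\A_\Delta$ and $A=\tau$. Take as
generators the free algebras on a simplex $\Delta^n$ placed in one
color. Define
\[
RX=L(HX\to\tau X).
\]
By Lemma \ref{Lprops} this lies in $\A$, and there is a natural map
$p\colon RX\to\tau X$ in $\A$.

If $P$ is a finite coproduct of generators, then the unit
$P\to B\tau P$ is a weak equivalence. Indeed, contracting each simplex
to its last vertex gives a simplicial homotopy equivalence between $P$
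and some $BT(Y)$. The functor $B\tau$ preserves simplicial homotopies,
and the unit is an isomorphism on $BT(Y)$.

Now put $I=I_c(X)$ and consider the natural maps
\[
X(c)\leftarrow\hocolim_IP_i(c)\to\hocolim_IB\tau P_i(c)
\to BHX(c)\to BRX(c).
\]
The last takes $h$ to $(w_*,\br h,x,1_x)$, where $x$ is the image of
$h$ in $\tau X$. The first map is a weak equivalence by Lemma
\ref{density} in each simplicial degree, the second by the previous
paragraph, and the third by Thomason's theorem. The fourth is a weak
equivalence by Lemmas \ref{Lprops} and \ref{coprod}(2). All four are
maps over $B\tau X(c)$.

It follows that $R$ preserves weak equivalences, and that
$p\colon RX\to\tau X$ is a weak equivalence when $X$ is a nerve. This
gives $RB\to\id$. It also follows that the endofunctor $\Psi=BR$ of
$\cA_\Delta$ has a natural equivalence $\zeta\colon V\Psi\to V$ which,
on a nerve $X$, is homotopic to the map underlying the algebra map
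$Bp\colon\Psi X\to X$.

Therefore, for $P=BT(Y)$, the object $\Psi P$ is free on the points
$\zeta^{-1}(y)$, $y\in Y$. By naturality of $\zeta$, the map
\[
\mathrm{Map}(P,X)\longrightarrow\mathrm{Map}(\Psi P,\Psi X)
\]
is identified with the identity of $\prod_{y}VX(c_y)$, where $c_y$ is
the color of $y$. The functor $\Psi$ preserves sifted colimits,
because $V\Psi\simeq V$. Since the objects $P$ generate under sifted
colimits, $\Psi$ is fully faithful. Its image contains these objects
and is closed under sifted colimits, so $\Psi$ is an equivalence. Thus
$B$ has both a left and a right inverse.
\end{proof}

Let $\E$ be the $\infty$-category of the model category $\Spec^\O$. It
is cocomplete. As above, its forgetful functor to families of spectra
is conservative and preserves sifted colimits, because filtered
colimits and realizations of symmetric spectra preserve stable
equivalences. By (K2), $K$ induces a functor $\cA\to\E$.

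\begin{lemma}\label{free}
The algebra $KT(Y)$ is free on $Y$ in $\E$. That is, evaluation on $Y$
gives equivalences
$\mathrm{Map}(KT(Y),X)\simeq\prod_y\Omega^\infty X(c_y)$.
\end{lemma}

\begin{proof}
Write $T=T(Y)$. Let $\OO Y$ be the free $\O$-algebra in $\Cat$ on $Y$,
and let $f\colon\OO Y\to T$ be the canonical map. It extends to strict
maps $j\colon F(\OO Y(c))\to T(c)$. We claim that these are weak
equivalences.

Since $L(f)$ lies in $\A$, there is a map $\sigma\colon T\to L(f)$ in
$\A$ with $\sigma(y)=(w_*,\br y,y,1_y)$. By freeness, $p\sigma=\id$.
Let $r\colon T(c)\to F(\OO Y(c))$ be the strict map obtained from
$q\sigma$ by forgetting $w$. The coordinate $\xi$ of $\sigma$ is a
natural transformation $jr\to\id$. On the other hand, the algebra map
$q\sigma f$ takes the generators, and hence all of $\OO Y$, into
$L_1\OO Y$. Its composite with $L_1\OO Y\to\OO Y$ fixes the
generators, so it is the identity. Thus the strict map $rj$ is the
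identity on $\OO Y(c)$, and so $rj=\id$. This proves the claim.

By (K1)--(K3), $\Sigma^\infty B\OO Y_+\to KT$ is now a stable
equivalence of algebras. The nerve commutes with quotients by groups
acting freely on objects, so the source is the strictly free algebra
on a copy of the sphere spectrum $\mathbb S$ for each $y$. Replace
$\mathbb S$ by its positive cofibrant approximation $F_1S^1$. The
induced map of free algebras is a wedge of maps
\[
U_+\wedge_{\Sigma_n}(F_1S^1)^{\wedge n}\longrightarrow
U_+\wedge_{\Sigma_n}\mathbb S,
\]
where $U$ is a simplicial set with free $\Sigma_n$-action. These are
stable equivalences, and the lemma follows from (K4).
\end{proof}

\begin{theorem}\label{strict}
The functor $K\colon\A\to\Spec^\O_{\ge0}$ is an equivalence of
homotopy theories.
\end{theorem}

\begin{proof}
Identify $\cA$ with $\cA_\Delta$ by Theorem \ref{unstable}. The
functor $\C\mapsto B\C(c)$ from $\cA$ to $E_\infty$ spaces preserves
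sifted colimits, since on both sides these are computed on underlying
spaces. Passage to the associated spectrum is a left adjoint. By (K2),
$K\colon\cA\to\E$ therefore preserves sifted colimits. By Lemma
\ref{free} it preserves finite coproducts of the $T(Y)$. Hence it
preserves all colimits \cite[5.5.8.15]{HTT} and has a right adjoint
$G$.

Lemma \ref{free} gives $VG\simeq\Omega^\infty$. Under this
equivalence, the unit in color $c$ is the group completion map $\nu$.
Indeed, both are transformations out of the functor corepresented by
$T(\{y\})$, and they agree on $y$. If $\epsilon$ is the counit, the
triangle identity now says that
\[
VGX\xrightarrow{\ \nu\ }\Omega^\infty KGX
\xrightarrow{\ \Omega^\infty\epsilon\ }\Omega^\infty X
\]
is an equivalence. Both maps are additive on $\pi_0$, so each
$\pi_0GX(c)$ is a group. Thus $\nu$ is an equivalence, and so is
$\Omega^\infty\epsilon$. If $X$ is connective, then $\epsilon$ is an
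equivalence.

Consequently $K\colon\cA\to\E_{\ge0}$ has a fully faithful right
adjoint, and is the localization of $\cA$ at the morphisms it inverts.
Every morphism of $\cA_\Delta$ is equivalent to one in the model
category $\A_\Delta$. Applying $R$, every morphism of $\cA$ is
equivalent to one in $\A$. So this localization is that of $\A$ at the
stable equivalences.
\end{proof}

Together with (K4), this proves Theorem \ref{biperm} and the first two
cases of Theorem \ref{main}. For the other two we use the following
observation.

\begin{lemma}\label{retract}
Let $\X$ be $\P^\O$ or $\Mod^\O$. Suppose there is a functor
$\X\to\Pstr$ whose composite with $\Pstr\to\X$ is connected to the
identity by natural stable equivalences. Then
$K\colon\X\to\Spec^\O_{\ge0}$ is an equivalence of homotopy theories.
\end{lemma}

\begin{proof}
The hypothesis shows that $K$ takes connective values on $\X$, and
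that $\Pstr\to\X$ has a right inverse after localization. Theorem
\ref{strict} provides a left inverse.
\end{proof}

By Lemma \ref{Lprops}, the natural maps
$\C\leftarrow L(\id_\C)\to L\C$ verify the hypothesis for $\P^\O$.
This proves the third case of Theorem \ref{main}.

\section{The $K$-theory of Algebras in Multicategories}\label{Kmult}

To apply Lemma \ref{retract} to $\Mod^\O$, we replace a multicategory
by a resolution whose $K$-theory agrees with that of its free
permutative category. We begin with the representing objects.

Let $Q_m$ be the multicategory whose objects are the nonempty subsets
of $\{1,\dots,m\}$ and whose morphisms are the partitions. Then
$E^m=Q_m^+$. A \emph{box multicategory} is a tensor product
$Q=Q_{m_1}\otimes\dots\otimes Q_{m_k}$ with $k\ge0$ and all
$m_i\ge1$. For an $E$-module $M$ we have
\[
\Mult_*(E^{m_1}\wedge\dots\wedge E^{m_k},M)=\Mult_*(Q^+,M)=\Mult(Q,M).
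\]
By (K1), we can therefore establish level equivalences on $K$ by
working with $B\Mult(Q,-)$ for each $Q$ separately.

Put $\Pi=\prod_i\{1,\dots,m_i\}$. The objects of $Q$ are the nonempty
product subsets of $\Pi$, which we call \emph{boxes}; the one-element
boxes are the \emph{points}. The morphisms are generated by the
\emph{cuts}, which partition one factor of a box into two parts. The
source of every morphism is thus a partition of its target. Every box
can be cut down to its points, and every box occurs in the source of a
morphism to $\Pi$. Any partition of a box into two boxes is a cut,
because two disjoint boxes are disjoint in some factor.

\begin{lemma}\label{thin}
A morphism of $Q$ is determined by its source and target.
\end{lemma}

\begin{proof}
Let $\psi$ be a morphism with target $\beta$, and let $\kappa$ be a
cut of $\beta$ such that each box in the source of $\psi$ lies on one
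side of $\kappa$. We show by induction on the size of $\beta$ that
$\psi$ factors through $\kappa$. Write
$\psi=\kappa'\circ(\psi_1,\psi_2)$ with $\kappa'$ a cut. If the target
of $\psi_r$ meets both sides of $\kappa$, then by induction $\psi_r$
factors through the induced cut. So $\psi$ factors through the
composite of $\kappa'$ with these induced cuts. That composite factors
through $\kappa$: by bilinearity if $\kappa$ and $\kappa'$ cut
different factors, and by the relations in $Q_{m_i}$ if both cut the
$i$-th factor.

Now two non-identity morphisms with the same source and target both
factor through the last cut of one of them. They agree by induction on
the two sides of that cut.
\end{proof}

\begin{lemma}\label{box}
The inclusion of the points induces a stable equivalence
$\Sigma^\infty\Pi_+\to K(Q^+)$.
\end{lemma}

\begin{proof}
By Lemma \ref{thin}, $Q^+$ is a sub-multicategory of the cartesian
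power $E^\Pi$, whose only $1$-morphisms are identities. A multifunctor
$Q_p^{\otimes n}\to E$ is a $\{0,1\}$-valued function on boxes that is
additive under cuts. It is either zero or the indicator of the boxes
containing a given point. So $K(E^\Pi)(n)=(S^n)^\Pi$, and its
$p$-simplices are the functions
\[
h=(h_1,\dots,h_n)\colon D\longrightarrow\{1,\dots,p\}^n,
\qquad D\subset\Pi .
\]

Such a simplex lies in $K(Q^+)(n)$ exactly when the preimage of every
box is a box or empty, since cuts then automatically go to morphisms
of $Q^+$. This holds exactly when $D$ is empty, or $D=\prod D_i$ is a
box and each $h_j$ depends on at most one coordinate. Sufficiency is
clear. For necessity, each nonempty fiber of a nonconstant $h_j$ is a
side of a cut of $D$. Sides of cuts in different factors meet, so all
these cuts are in the same factor.

Filter $K(Q^+)(n)$ by the cardinality of $D$. The first stage is
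$\Pi_+\wedge S^n$, the image of the given map. Each later quotient is
a wedge of spaces $V_D^{\wedge n}$, where $D$ has more than one point
and $V_D$ is the union of the diagonally embedded spheres
$(S^1)^{\wedge D_i}\subset(S^1)^{\wedge D}$. Any two of these spheres
meet in the diagonal circle, and at least one has dimension greater
than $1$. By the van Kampen theorem $V_D$ is simply connected, so
$V_D^{\wedge n}$ is $(2n-1)$-connected. The cofiber of the given map
is therefore $(2n-1)$-connected in level $n$, and so is stably
trivial.
\end{proof}

\begin{lemma}\label{plus}
For an $E$-module $M$, the counit $M^+\to M$ induces a level
equivalence on $K$.
\end{lemma}

\begin{proof}
The counit is a retraction of the unbased inclusion $M\to M^+$. There
is a transformation from the identity of $M^+$ to the other composite,
given by identities on $M$ and by $\e$ from the new zero to the old
one. Apply $B\Mult(Q,-)$.
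\end{proof}

Let $A\colon I\to\Mult$ be a diagram. The functors $s_\Phi$ for
$\Phi=\Mult_*(Q^+,(-)^+)$ are natural in $Q^+$ and take the basepoints
to the basepoint. Combined with Thomason's map, they give the map of
spectra in the next lemma.

\begin{lemma}\label{Kcolim}
The map $\hocolim_IK(A(i)^+)\to K((\int_IA)^+)$ is a level
equivalence.
\end{lemma}

\begin{proof}
Adjoin a new initial object $\bot$ to $I$, with $A(\bot)=\emptyset$.
This changes neither $\int_IA$ nor the homotopy type of the based
homotopy colimit, and the latter now agrees with the unbased one. So
it suffices to find a left adjoint to
\[
s\colon\textstyle\int_I\Mult(Q,A(i)^+)\longrightarrow
\Mult\bigl(Q,(\int_IA)^+\bigr).
\]
We send the zero multifunctor to $(\bot,0)$. This has the universal
property, because the $0$-morphisms to $(j,b)$ are the $0$-morphisms
to $b$ in $A(j)$.

Let $h$ be nonzero, and write $h\beta=(i_\beta,a_\beta)$ when
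$h\beta\ne0$. For such a $\beta$, choose a morphism to $\Pi$ with
$\beta$ in its source. Its image under $h$ shows that $h\Pi\ne0$, and
has a component $u_\beta\colon i_\beta\to i_\Pi$. Cutting the other
boxes of the source into points does not change this component, so by
Lemma \ref{thin} it is independent of the choice. Hence, if $\beta$
occurs in the source of $\psi$ and $\beta'$ is the target, then
$u_\beta$ is the composite of $u_{\beta'}$ with the corresponding
component of $h\psi$.

Pushing forward along the $u_\beta$ therefore defines a multifunctor
$g\colon Q\to A(i_\Pi)^+$, zero where $h$ is zero, and the morphisms
$(u_\beta,1)$ define a transformation $h\to s(i_\Pi,g)$. Any
transformation $h\to s(j,g')$ gives a map $u\colon i_\Pi\to j$ at
$\Pi$. Naturality forces its component in $I$ at each $\beta$ with
$h\beta\ne0$ to be $uu_\beta$. The remaining data are exactly a
transformation $u_*g\to g'$. This is the universal property.
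\end{proof}

Call a multicategory $N$ \emph{good} if the canonical map $N^+\to FN$
is a stable equivalence. This condition is invariant under
equivalences of multicategories.

We now apply Construction \ref{H} with $\X=\Mod^\O$ and with $A$ the
forgetful functor. Let $\OO$ be the free algebra functor in $\Mult$.
The generators are the algebras $(\OO([n]\otimes Q))^+$, where $[n]$
is an ordinal, $Q$ is a box multicategory, and $[n]\otimes Q$ is
placed in a single color $c$. Such a generator corepresents the set of
$n$-simplices of $B\Mult(Q,M(c))$.

\begin{lemma}\label{cells}
If $P$ is a finite coproduct of generators, then the underlying
unbased multicategory of each $P(c)$ is good.
\end{lemma}

\begin{proof}
Let the generators have data $([n_t],Q^t,c_t)$. Then $P(c)=N^+$, where
$N$ is the coproduct over $r\ge0$ of the quotients by $\Sigma_r$ of
\[
\coprod_{t_1,\dots,t_r}
\Bigl(\O(c_{t_1},\dots,c_{t_r};c)\times\prod_i[n_{t_i}]\Bigr)
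\otimes Q^{t_1}\otimes\dots\otimes Q^{t_r}.
\]
This has the form $\int_{\D_r}Q(-)$ for a locally constant diagram of
box multicategories, and $\Sigma_r$ acts freely on the objects of
$\D_r$. Choose a representative of each orbit. A morphism of
$\D_r/\Sigma_r$ between the orbits of representatives $d$ and $d'$
lifts uniquely to a morphism $d\to d'\sigma$, and so determines an
isomorphism $Q(d)\cong Q(d')$. By the universal property following
Construction \ref{groth}, the quotient is $\int_{\D_r/\Sigma_r}Q(-)$.
Thus $N=\int_\D Q(-)$ for a diagram of box multicategories and
isomorphisms.

Let $\mathcal Y=\int_\D\Pi(-)$ be the category of points, and consider
\[
\Sigma^\infty B\mathcal Y_+\longrightarrow K(P(c)^+)
\longrightarrow KFP(c).
\]
The map $\Sigma^\infty B\mathcal Y_+\to K(N^+)=KP(c)$ is a stable
equivalence by Lemmas \ref{box} and \ref{Kcolim} and Thomason's
theorem. By Lemma \ref{plus}, so is the first displayed map.

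By Lemma \ref{thin}, a morphism from a list of points $(d_k,x_k)$ to
$(d,\beta)$ is just a family of maps $u_k\colon d_k\to d$ such that the
$u_{k*}x_k$ list each point of $\beta$ once. Only the empty list of
points maps to $0$. Hence $F\mathcal Y\to FP(c)$ has a right adjoint,
which replaces each box by the list of its points and deletes the
zeros. By (K2) and (K3) the displayed composite is a stable
equivalence, and therefore so is the second map.
\end{proof}

\begin{proposition}\label{resolve}
For $M$ in $\Mod^\O$, the map $(HM)^+\to M$ is a stable equivalence,
and each $HM(c)$ is good.
\end{proposition}

\begin{proof}
Put $I=I_c(M)$. It has an initial object, so based and unbased
homotopy colimits over $I$ agree. By Lemma \ref{density},
$\hocolim_IKP_i(c)\to KM(c)$ is a level equivalence. Lemmas \ref{plus}
and \ref{Kcolim} now give the first statement.

Naturality of $s_\Phi$ in $\Phi$ gives a commutative square
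\[
\begin{array}{ccc}
\hocolim_IK(P_i(c)^+)&\longrightarrow&K(HM(c)^+)\\[2pt]
\downarrow&&\downarrow\\[2pt]
\hocolim_IKFP_i(c)&\longrightarrow&KFHM(c).
\end{array}
\]
The top and left maps are stable equivalences by Lemmas \ref{Kcolim}
and \ref{cells}. For a permutative category $\C$, evaluation at the
points is a $2$-natural functor $\Mult(Q,\C)\to\C^\Pi$. It has a left
adjoint, taking $\br{c_x}$ to $\beta\mapsto\bigoplus_{x\in\beta}c_x$.
So the bottom map is a level equivalence by Lemma \ref{coprod}(1), and
the right map is a stable equivalence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Only $\Mod^\O$ remains. We have natural maps of algebras
\[
M\longleftarrow(HM)^+\longleftarrow(L_1HM)^+\longrightarrow LHM .
\]
The first is a stable equivalence by Proposition \ref{resolve}, and
the second is an equivalence of multicategories in each color. The
composite of the third with the equivalence $LHM(c)\to FHM(c)$ is the
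second followed by $HM(c)^+\to FHM(c)$. Since $HM(c)$ is good, the
third is a stable equivalence too. Lemma \ref{retract} now applies.
\end{proof}

\begin{corollary}\label{based}
If $\O$ is $\Sigma$-free and has no $0$-ary operations, then
$K\colon\Mult_*^\O\to\Spec^\O_{\ge0}$ is an equivalence of homotopy
theories. In particular, so is $K\colon\Mult_*\to\Spec_{\ge0}$.
\end{corollary}

\begin{proof}
The inclusion $\Mod\to\Mult_*$ preserves nonempty smash products and
has the enriched right adjoint $\mathrm{Hom}_*(E,-)$. So the
adjunction lifts to $\O$-algebras. Its unit is an isomorphism. Its
counit induces an isomorphism on $K$, because the representing objects
are $E$-modules.
\end{proof}

\begin{corollary}\label{operads}
The multifunctors $\P\to\Mod\xrightarrow{K}\Spec_{\ge0}$ induce
equivalences of the $\infty$-operads obtained from the underlying
multicategories by inverting the stable equivalences.
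\end{corollary}

\begin{proof}
Write $w\X$ for the nerve of the subcategory of stable equivalences of
$\X$. By the main theorem of \cite{ACP}, the localization of a
multicategory $\mathbf C$ is the $\infty$-operad associated to the
dendroidal space $T\mapsto w\mathbf C^T$. The multicategory generated
by a tree $T$ is $\Sigma$-free. So it suffices to show that, for
$\Sigma$-free $\O$, all the maps in
\[
w\A_\Delta\xrightarrow{\ R\ }w\Pstr\longrightarrow w\P^\O
\longrightarrow w\Mod^\O\longrightarrow w\Spec^\O_{\ge0}
\]
are equivalences. Here $\A=\Pstr$, and the stable equivalences of
$\A_\Delta$ are the maps that $KR$ inverts.

The nerve of the weak equivalences of a model category is the maximal
subgroupoid of its $\infty$-category \cite{DK1,DK2}. This applies to
$\Spec^\O$. It also applies to the stable equivalences of $\A_\Delta$.
Indeed, $\A_\Delta$ is combinatorial, hence Quillen equivalent to a
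left proper combinatorial model category \cite{Dug}, and there the
localization in Theorem \ref{strict} is presented by a left Bousfield
localization. The displayed composite is therefore an equivalence. The
first three maps have right homotopy inverses, induced by $B$, $L$,
and $LH$. So each map in turn is an equivalence.
\end{proof}

\section{Proof of Necessity}\label{nec}

We now drop the assumption that $\O$ is $\Sigma$-free. The obstruction
in Theorem \ref{necessary} is a power operation, and the argument is
modeled on Lawson's proof that commutative $\Gamma$-rings do not model
all connective commutative ring spectra \cite{Law}.

\begin{proof}[Proof of Theorem \ref{necessary}]
For any $E$-module $M$, the group $\pi_0KM$ is generated by the
classes of objects. Indeed, Proposition \ref{resolve} for the trivial
operad gives stable equivalences $KM\leftarrow K(HM^+)\to KFHM$, and
$\pi_0KFHM$ is generated by the objects of $HM$.

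Choose an operation $\theta\in\O(c_1,\dots,c_n;d)$ fixed by a subgroup
$C\subset\Sigma_n$ of prime order $p$. The colors $c_i$ are constant
on each orbit $\omega$ of $C$ in $\{1,\dots,n\}$. For $X$ in
$\Spec^\O$, the invariant map $\theta$ induces a natural map
\[
\bigl(X(c_1)\wedge^{\mathbb L}\dots\wedge^{\mathbb L}X(c_n)\bigr)_{hC}
\longrightarrow X(d).
\]
A family $x$ of classes $x_\omega\in\pi_0X(c_\omega)$ thus gives a
class $\Theta(x)\in X(d)^0(BC)$, naturally in $X$. Suppose each
$x_\omega$ is represented by a vertex in level $0$, that is, by a
strict map from $\mathbb S$. Since $C$ acts trivially on
$\mathbb S^{\wedge n}=\mathbb S$, the class $\Theta(x)$ is then
\emph{constant}, meaning that it is pulled back from a point.

Let $\Lambda\simeq\bigvee_kH\mathbb F_p\wedge B\Sigma_{k+}$ be a
commutative symmetric ring spectrum representing the free $E_\infty$
$H\mathbb F_p$-algebra on a class $t$ of degree $0$. Make it an
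$\O$-algebra through the map from $\O$ to the terminal multicategory.
Then
\[
\Theta(x)=\prod_{\omega\text{ free}}\mathcal P(x_\omega)\cdot
\prod_{\omega\text{ fixed}}x_\omega,
\]
where $\mathcal P\colon\pi_0\Lambda\to\Lambda^0(BC)$ is the total
$p$-th power. The failure of $\mathcal P$ to be additive is a transfer
from the trivial subgroup, and this transfer vanishes for
$H\mathbb F_p$-modules. So $\Theta$ is additive in each variable.

Suppose $\Lambda$ were equivalent to some $KM$. Then $\Theta(x)$ would
be constant for all $x_\omega$ in generating sets, and hence for all
$x$. Take $x_\omega=t$ on one free orbit and $x_\omega=1$ on the other
orbits. We conclude that $\mathcal P(t)$ is constant. But
$\mathcal P(t)$ is the class of the inclusion $BC\to B\Sigma_p$, which
is nonzero on reduced mod $p$ homology. This is a contradiction.
\end{proof}

Theorem \ref{main} realizes every connective module over a connective
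ring spectrum, provided that the ring category is chosen along with
the module. The last example shows that this proviso is needed.

\begin{example}\label{Z}
Regard $\mathbb Z$ as a discrete ring category, so that
$K\mathbb Z\simeq H\mathbb Z$. We claim that every $\mathbb Z$-module
$\C$ in $\P$ has $\pi_iK\C=0$ for $i\ge2$. In particular,
$\Sigma^2H\mathbb Z$ is not the $K$-theory of such a module.

Write $\bar x$ for $(-1)x$. Distributivity gives natural maps
$\delta_x\colon x\oplus\bar x\to0$ and
$\delta'_x\colon\bar x\oplus x\to0$. Its associativity and unit axioms
give $\delta_x\oplus1=1\oplus\delta'_x$; call this map
$m_x\colon x\oplus\bar x\oplus x\to x$. For $f\colon x\to y$,
$g\colon x'\to y$, and $v\colon z\to\bar y$, we obtain
\[
g\circ\bigl(\delta_y(f\oplus v)\oplus1\bigr)
=m_y\circ(f\oplus v\oplus g)
=f\circ\bigl(1\oplus\delta'_y(v\oplus g)\bigr).
\]
Taking $v=1$ completes $f$ and $g$ to a commutative square. Suppose
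next that $x=x'$ and $hf=hg$ for some $h$, and take $v=\bar f$. By
naturality, $\delta_y(f\oplus\bar f)=\delta_x$ and
\[
\delta'_y(\bar f\oplus g)=\delta'(\overline{hf}\oplus hg)
=\delta'(\overline{hf}\oplus hf)=\delta'_x.
\]
Hence $gm_x=fm_x$. The class of all morphisms of $\C$ therefore admits
a calculus of right fractions, and so $B\C$ is weakly equivalent to
the nerve of a groupoid \cite[\S7]{DK1}. The maps $\delta_x$ show that
$\pi_0\C$ is a group. The claim now follows from (K2).
\end{example}

\end{document}
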